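# Digit sums in two bases: a short proof by intermediate values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $s_g(n)$ for the sum of the base $g$ digits of $n$. La Bretèche, Stoll and Tenenbaum proved that, for multiplicatively independent $a,b$ and any $\tau>0$, the relation $s_b(n)\sim\tau s_a(n)$ holds along some sequence of integers, and they bounded from both sides how large such a sequence can be. We give a short proof of their theorem, whose only Diophantine input is the irrationality of $(\log a)/\log b$. It also reduces the relative error to $O(1/\sqrt{\log n})$.

**Keywords:** digit sums, independent bases, Weyl's criterion, stopping time.

**AMS Classification:** 11A63, 11K16.

## 1. Introduction and statement of results

Since the work of Cassels [2] and Schmidt [8], it has been known that a real number may omit digits in one base and still be normal in another. For integers, Deshouillers, Habsieger, Laishram and Landreau [3] asked how close $s_2(n)$ and $s_3(n)$ can be, given that their normal orders differ. La Bretèche, Stoll and Tenenbaum [1] connected the two topics. They showed that, for multiplicatively independent bases $a,b\geqslant2$ and any $\tau>0$, one has
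$$s_b(n)\sim\tau s_a(n)\tag{1.1}$$
along a sequence whose counting function grows at least like a power of $x$.

Exact equalities came later. Spiegelhofer [9] proved that $s_2(n)=s_3(n)$ infinitely often. Drmota and Spiegelhofer [4] for the bases $2$ and $3$, and then Jelinek [7] for all independent bases, showed that every positive rational ratio is attained infinitely often. These last two proofs are long and use the $p$-adic subspace theorem. We do not recover exact equalities here. Our aim is a simple proof of the full theorem of [1], for every real $\tau>0$.

For $g\geqslant 2$ put $\tau_g:=(g-1)/(2\log g)$, and let
$$\vartheta:=\frac{\log a}{\log b},\qquad \tau_0:=\frac{\tau_b}{\tau_a},\qquad \varrho_1:=\frac{\tau}{2\tau_0},\qquad \varrho_2:=\frac{\tau_0}{2\tau}.$$
With $H(\varrho):=-\varrho\log\varrho-(1-\varrho)\log(1-\varrho)$, set
$$c_1:=\frac{H(\varrho_1)}{\log b}\quad(\tau<2\tau_0),\qquad c_2:=\frac{H(\varrho_2)}{\log a}\quad(\tau>\tfrac12\tau_0).$$
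As in [1], $c_0$ is the larger of $c_1,c_2$ when both are defined, and otherwise the one that is defined. We also put
$$\delta:=\tau_b-\tau\tau_a,\qquad w_g:=\frac{g-1}{\sqrt{2\log g}},\qquad w:=w_b+\tau w_a,\qquad d_0:=1-\frac{\delta^2}{w^2}.$$

**Theorem 1.1.** *Let $a,b\geqslant2$ be multiplicatively independent integers, and let $\tau>0$.*

*(i) For every $c<c_0$ and all large $x$, there are $\gg x^c$ integers $n\in[2,x]$ such that*
$$s_b(n)=\tau s_a(n)\Big\{1+O\Big(\frac1{\sqrt{\log n}}\Big)\Big\}.\tag{1.2}$$
*The implied constants depend only on $a,b,\tau,c$.*

*(ii) If $\tau\ne\tau_0$, then $d_0<1$, and any increasing sequence of positive integers along which (1.1) holds has at most $x^{d_0+o(1)}$ terms up to $x$.*

The theorem of [1] has the same exponent $c_0$, but its error term is $O((\log n)^{-\sigma/\gamma})$. There $\gamma\geqslant2$ is an irrationality exponent for $\vartheta$ and $0<\sigma<\Lambda/(6M^3\log M)$, with $M=\max(a,b)$ and a certain $\Lambda\leqslant\frac14$. Since $\sigma/\gamma<\frac12$, Theorem 1.1 contains that result. For $(a,b,\tau)=(2,3,1)$, the exponents are $c_0\approx0.94996$ and $d_0\approx0.9926$.

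We close this introduction by comparing the methods. In [1], the law of a random integer is tuned so that (1.1) holds with high probability. The error term must then come from a quantitative normality estimate in base $a$. This requires the Erdős–Turán inequality, a second moment, a count of exceptional intervals with a separate case for $b=2$, and a discrepancy bound resting on Baker's theorem.

All of these can be avoided by overshooting. We tune the law so that $s_b-\tau s_a$ often has the sign opposite to its usual one. A first moment, with no rate of convergence, is enough to see this. We then replace the digits by their mean values, lowest first, in both bases at once. This brings $s_b-\tau s_a$ back to its usual value by bounded steps, so it passes near $0$ on the way. The stage at which this happens determines an interval in which at least half the integers satisfy $s_b-\tau s_a\ll\sqrt{\log x}$.

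The random integer, its Fourier product, the entropy count and the use of large deviations for (ii) come from [1]. Averaging a Fourier transform over dilations, as in (2.4) below, is a qualitative form of a step in [1], and also appears in Hochman's proof [5] of Host's theorem. Spiegelhofer [9] balances the two means by fixing some digits, in his case the lowest ones. The final covering argument is the usual one for the dyadic maximal inequality. What we add is the combination of overshooting with an intermediate value argument.

## 2. Proof

We write $\mathrm e(u):=\mathrm e^{2\pi iu}$, $\langle u\rangle$ for the fractional part of $u$, and $\|u\|$ for its distance to $\mathbb Z$. Besides the law of large numbers and the equidistribution of $\langle\nu\vartheta\rangle$ for irrational $\vartheta$, we use two classical facts.

- *Weyl's criterion* [10]. If random variables $U_N\in[0,1)$ satisfy $\mathbb E\,\mathrm e(hU_N)\to0$ for every integer $h\geqslant1$, then $\mathbb P(U_N\in I)\to|I|$ for every interval $I\subset[0,1)$.
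- *Hoeffding's inequality* [6]. A sum of $j$ independent random variables with values in $[0,D]$ differs from its mean by more than $TD\sqrt{j/2}$ with probability at most $2\mathrm e^{-T^2}$, for every $T>0$.

Changing $x$ by a bounded factor, we may assume that $x=a^N$ with $N$ a large integer, and count integers $n<x$. Put $f:=s_b-\tau s_a$. For $0\leqslant\nu\leqslant N$, write $\ell:=\lceil\nu\vartheta\rceil$, so that $a^\nu\leqslant b^\ell<ba^\nu$, and define
$$f_\nu(n):=s_b\big(\lfloor n/b^\ell\rfloor\big)+\tfrac12(b-1)\ell-\tau\Big\{s_a\big(\lfloor n/a^\nu\rfloor\big)+\tfrac12(a-1)\nu\Big\}.$$
Thus $f_\nu$ is obtained from $f$ by replacing every digit of weight less than $a^\nu$, in either base, by its mean value. Passing from $\nu$ to $\nu+1$ affects a bounded number of digits. Hence, for $0\leqslant n<x$,
$$f_0(n)=f(n),\qquad f_{\nu+1}(n)-f_\nu(n)\ll1,\qquad f_N(n)=\delta\log x+O(1).\tag{2.1}$$

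A *block of level $\nu$* is the set of integers in an interval $[qa^\nu,(q+1)a^\nu)\subset[0,x)$, where $q$ is an integer. For any such block $J$ and any $T>0$, we have
$$\Big|\Big\{n\in J:\ |f(n)-f_\nu(n)|>wT\sqrt{\log (bx)}\Big\}\Big|\leqslant3b\,\mathrm e^{-T^2}|J|.\tag{2.2}$$
Indeed, by Hoeffding's inequality, the sum of the lowest $j$ digits in base $g$ differs from $\frac12(g-1)j$ by more than $w_gT\sqrt{\log (g^j)}$ on at most $2\mathrm e^{-T^2}g^j$ residue classes modulo $g^j$. Apply this to the moduli $a^\nu$ and $b^\ell$. Both are at most $bx$, the elements of $J$ are distinct modulo each of them, and $2(a^\nu+b^\ell)\leqslant3b|J|$.

### 2.1. Lower bound

Replacing $(a,b,\tau)$ by $(b,a,1/\tau)$ exchanges $c_1$ and $c_2$ and does not affect assertion (i). We may therefore suppose that $\tau<2\tau_0$ and $0<c<c_1$. Fix $\varrho\in(0,1)$ close to $\varrho_1$, on the appropriate side, so that
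$$\varrho\ne\varrho_1,\qquad\delta\cdot(\varrho-\varrho_1)\leqslant0,\qquad H(\varrho)>c\log b.$$
Let $k:=\lfloor N\vartheta\rfloor$, and consider the random integer
$$X:=(b-1)\sum_{0\leqslant j<k}\xi_jb^j<x,$$
where the $\xi_j$ are independent, equal to $1$ with probability $\varrho$ and to $0$ otherwise.

*The first moment.* We claim that
$$\mathbb E\,s_a(X)\sim\tfrac12(a-1)N=\tau_a\log x.\tag{2.3}$$
Choose $\nu$ uniformly in $\{1,\dots,N\}$, independently of $X$, and put $U_N:=\langle X/a^\nu\rangle$. The digit of $X$ of weight $a^{\nu-1}$ is $\lfloor aU_N\rfloor$, so $\mathbb E\,s_a(X)=N\,\mathbb E\lfloor aU_N\rfloor$. By Weyl's criterion, it suffices to show that $\mathbb E\,\mathrm e(hU_N)\to0$ for each fixed $h\geqslant1$.

For an integer $R\geqslant 1$, set
$$\varphi(u):=|1-\varrho+\varrho\,\mathrm e(u)|\leqslant1,\qquad P_R(t):=\prod_{0\leqslant i<R}\varphi\big(h(b-1)b^{i-t}\big).$$
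For any given $\nu\leqslant N-R/\vartheta$, we have
$$\big|\mathbb E\,\mathrm e(hX/a^\nu)\big|=\prod_{0\leqslant j<k}\varphi\big(h(b-1)b^{j-\nu\vartheta}\big)\leqslant P_R\big(\langle\nu\vartheta\rangle\big),$$
on keeping only the factors with $j=\lfloor\nu\vartheta\rfloor+i$, $0\leqslant i<R$. As $\vartheta$ is irrational and $P_R$ is continuous, averaging over $\nu$ gives
$$\limsup_{N\to\infty}\big|\mathbb E\,\mathrm e(hU_N)\big|\leqslant\int_0^1P_R(t)\,\mathrm dt.\tag{2.4}$$

Now let $R\to\infty$. If $P_R(t)$ does not tend to $0$, its factors tend to $1$, so $\|b^iu\|\to0$ for $u:=h(b-1)b^{-t}$. But $\|bv\|=b\|v\|$ whenever $\|v\|\leqslant1/(2b)$. Hence $\|b^iu\|$ is eventually zero, and $u$ is rational. This happens for only countably many $t$. By dominated convergence the integral in (2.4) tends to $0$, which proves (2.3).

*Many integers overshoot.* Let $r:=\lceil\sqrt N\rceil$, and let $\mathcal A$ be the set of values $m$ of $X$ such that:

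1. $\delta f(m)\leqslant0$;
2. among the $k$ digits of $m$ in base $b$, leading zeros included, no $r$ consecutive ones are equal;
3. $\mathbb P(X=m)\leqslant x^{-c}$.

Since $\mathbb E\,s_b(X)=\varrho(b-1)k$ and $\tau\tau_a=2\varrho_1\tau_b$, relation (2.3) shows that the mean of $f(X)/\log x$ tends to $2\tau_b(\varrho-\varrho_1)\neq0$. This variable is uniformly bounded, so it has the sign of $\varrho-\varrho_1$ with probability $\gg1$. Thus condition 1 holds with probability $\gg1$.

Condition 2 fails with probability at most $k\{\varrho^r+(1-\varrho)^r\}=o(1)$. By the law of large numbers, with probability $1-o(1)$ the integer $X$ has $\varrho k+o(k)$ nonzero digits in base $b$. Each such value has probability $\mathrm e^{-kH(\varrho)+o(k)}\leqslant x^{-c}$, so condition 3 also fails with probability $o(1)$. Therefore $\mathbb P(X\in\mathcal A)\gg1$, and condition 3 yields
$$|\mathcal A|\gg x^c.\tag{2.5}$$

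*The intermediate value.* Let $m\in\mathcal A$. By condition 1, the closed interval with endpoints $f(m)$ and $\delta\log x$ contains $0$. By (2.1), there is thus a level $\nu\in[0,N]$ at which
$$f_\nu(m)\ll1.$$
Let $J(m)$ be the block of this level containing $m$.

For $n\in J(m)$ we have $\lfloor n/a^\nu\rfloor=\lfloor m/a^\nu\rfloor$. Moreover, $\lfloor n/b^\ell\rfloor$ and $\lfloor m/b^\ell\rfloor$ differ by at most $1$, because $|n-m|<b^\ell$. When $1$ is added or subtracted, the carry travels only through a run of equal digits, so by condition 2 at most $r$ digits change. It follows that $f_\nu(n)=f_\nu(m)+O(r)\ll\sqrt N$ throughout $J(m)$. Taking $T=\sqrt{\log(6b)}$ in (2.2), we see that at least half of the integers $n\in J(m)$ satisfy
$$f(n)\ll\sqrt N,\tag{2.6}$$
with an implied constant independent of $m$ and $N$.

Any two blocks are nested or disjoint. The maximal ones among the $J(m)$ are therefore pairwise disjoint, and they cover $\mathcal A$. By (2.5), at least $\frac12|\mathcal A|\gg x^c$ integers $n<x$ satisfy (2.6).

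It remains to divide by $s_a(n)$. For a sufficiently small fixed $\eta\in(0,1)$, the number of $n<x$ with $s_a(n)\leqslant\eta N$ is at most
$$\sum_{0\leqslant n<x}\eta^{s_a(n)-\eta N}\leqslant\Big(\frac{\eta^{-\eta}}{1-\eta}\Big)^N\leqslant x^{c/2}.$$
After discarding these, we are left with $\gg x^c$ integers for which $f(n)/s_a(n)\ll1/\sqrt N\ll1/\sqrt{\log n}$. This proves (i).

### 2.2. Upper bound

Suppose that $\tau\ne\tau_0$. Then $\delta\ne0$, so $d_0<1$. If (1.1) holds along a sequence, then $f(n)=o(\log x)$ uniformly over its terms $n<x$, since $s_a(n)\ll\log x$. By (2.1), all these terms satisfy
$$|f(n)-f_N(n)|=\{|\delta|+o(1)\}\log x.$$
Apply (2.2) to the single block of level $N$, with a suitable $T=\{|\delta|/w+o(1)\}\sqrt{\log x}$. The number of terms below $x$ is at most
$$3b\,\mathrm e^{-T^2}x=x^{d_0+o(1)},$$
which proves (ii). $\square$
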